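\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{Ghost-Free Equations with Several Masses from the
$(j,0)\oplus(0,j)$ Representation for Any Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all ghost-free massive spectra of real local free Lagrangians built
from $(j,0)$ fields and their conjugates. One $(j,0)\oplus(0,j)$ field of any
spin can carry two arbitrary masses, but not three. The least order of its
equation is $2j$ for bosons and for $j=1/2$, and $2j+2$ for the other fermions.
Weinberg's neutral field has a Lagrangian without auxiliary fields exactly when
$j$ is an integer or $1/2$. Invariance under space reflection requires sum
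rules for the inverse masses, and these are also sufficient.
\end{abstract}

\bigskip

In the seventies Barut proposed to regard the electron and the muon as two
states of one four-spinor, which obeys the Dirac equation supplemented by a
d'Alembertian~\cite{Barut}. Equations of this kind were also studied by
Wilson~\cite{Wilson} and by Fushchich and Nikitin~\cite{Fush}.
Dvoeglazov~\cite{Dvo} later traced Barut's equation to a generalization of the
Ryder--Burgard relation~\cite{Ryder}, which links left and right spinors at
zero momentum. After a boost he obtained
\begin{equation}\label{dvo}
\Bigl[a\,\frac{i\gamma^\mu\partial_\mu}{m}+b\,\mathcal{C}\mathcal{K}-1\Bigr]\Psi=0 ,
\end{equation}
where $\mathcal{CK}$ is the charge conjugation. The two Majorana parts of $\Psi$
have the masses $m|1\pm b|/|a|$, and their sum and difference obey Barut's
equation. He attributed this to the general structure of the
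$(j,0)\oplus(0,j)$ representation, but the derivation is confined to $j=1/2$.
So is the extension to three masses in ref.~\cite{Dvo3}. Moreover, the second-
and third-order equations contain ghosts when they are themselves taken as
Lagrangian equations~\cite{PU,Ghosts}.

For higher spin even one mass is a problem. Weinberg's equation of order
$2j$~\cite{Weinberg} has solutions of complex energy~\cite{AE}, so the
Klein--Gordon equation must be imposed separately. Tucker and Hammer removed
these solutions for $j=1$~\cite{TH}. The standard Lagrangians for general spin
use other representations and many auxiliary fields~\cite{FP}. The chiral
Lagrangians of Ochirov and Skvortsov need no auxiliary fields, but they are not
Hermitian~\cite{OS}. Criado, Koivunen, Raidal and Veerm\"ae~\cite{CKRV}
recorded that no Lagrangian is known for Weinberg's neutral field, and gave
arguments suggesting that none exists.

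In this paper we consider every real local free Lagrangian for $N$ fields of
the type $(j,0)$, with any finite number of derivatives. We first settle the
case of one neutral field (statement (A) below). We then find all ghost-free
massive spectra (B), the least order of the spin-$j$ counterpart of
Eq.~(\ref{dvo}) (C), and the spectra compatible with a space reflection (D).

Put $r=2j\ge1$ and $s=p^\mu p_\mu$. Let $D(g)$ be the $r$-th symmetric power of
a $2\times2$ matrix $g$, written in the usual orthonormal basis, and let
\begin{equation}
\Pi=D(p_0+\bm\sigma\cdot\mathbf p),\qquad
\widetilde\Pi=D(p_0-\bm\sigma\cdot\mathbf p),\qquad
\Theta=D\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Then $\Pi\widetilde\Pi=s^r$, $\widetilde\Pi=\Theta\Pi^T\Theta^{-1}$ and
$\Theta^T=(-1)^r\Theta$. We take left-handed fields $\phi_1,\dots,\phi_N$,
commuting for even $r$ and anticommuting for odd $r$. Their conjugates
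$\chi_a=\Theta\phi_a^*$ are right-handed. A neutral field has $N=1$. An
unrestricted $(j,0)\oplus(0,j)$ field, such as $\Psi$ in Eq.~(\ref{dvo}), has
$N=2$, its two halves being $\phi_1$ and $\chi_2$. For polynomials, a bar or a
dagger acts on the coefficients only, and $|f|^2$ means $f\bar f$.

Our generalization of the Ryder--Burgard relation, at the momentum
$\mathring p=(w,\mathbf 0)$, is
\begin{equation}\label{RB}
H(w)\begin{pmatrix}\phi(\mathring p)\\ \chi(\mathring p)\end{pmatrix}=0,\qquad
H(w)=\begin{pmatrix}w^rB(w^2)&\bar A(w^2)\\ A(w^2)&w^r\bar B(w^2)\end{pmatrix}.
\end{equation}
Here $A=A^T$ and $B=B^\dagger$ are $N\times N$ polynomial matrices acting on
the index $a$. The Wigner rules read $\phi(p)=\Lambda^{-1}\phi(\mathring p)$
and $\chi(p)=\Lambda\chi(\mathring p)$, where
$\Lambda=\exp(\mathbf J\cdot\bm\varphi)$ is the boost. Since
$\Pi=w^r\Lambda^2$, they give for $\Phi=(\phi,\chi)$ the equation
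\begin{equation}\label{eq}
K(p)\Phi=0,\qquad
K(p)=\begin{pmatrix}B(s)\,\Pi&\bar A(s)\\ A(s)&\bar B(s)\,\widetilde\Pi\end{pmatrix}.
\end{equation}
Its order is $\max(r+2\deg B,\,2\deg A)$. In the coordinate space, with
$p=i\partial$, it is the Euler--Lagrange equation of
\begin{equation}\label{lag}
\mathcal L=\phi_a^\dagger B_{ab}(s)\,\Pi\,\phi_b
+\tfrac12\bigl[\chi_a^\dagger A_{ab}(s)\,\phi_b+\mathrm{h.c.}\bigr],
\end{equation}
which equals $\frac12\Phi^\dagger K\Phi$ up to a divergence.

Up to a divergence, (\ref{lag}) is the most general real, local, quadratic and
Poincar\'e-invariant Lagrangian for these fields. Indeed, as a Lorentz module
the polynomials in $p$ form $\mathbb C[s]\otimes\bigoplus_l(l/2,l/2)$. The
product $\phi^*\phi$ lies in $(j,j)$, so it can only be contracted with $\Pi$
times a polynomial in $s$. The product $\phi\phi$ contains only
representations $(l,0)$, so it can only be contracted with $\Theta$ times a
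polynomial in $s$. The statistics gives $A=A^T$, and reality gives
$B=B^\dagger$.

Let $\Gamma=\diag(1_N,-1_N)$. We have
\begin{equation}\label{sym}
H(-w)=H(w)\quad(r\text{ even}),\qquad
H(-w)=-\Gamma H(w)\Gamma\quad(r\text{ odd}),
\end{equation}
so that $\det H(w)=\Delta(w^2)$ for a real polynomial $\Delta$. Inside the
forward cone
\begin{equation}\label{boost}
K(p)=L\,H(\sqrt s)\,L,\qquad L=\diag(\Lambda,\Lambda^{-1}),
\end{equation}
and therefore $\det K=\Delta(s)^{2j+1}$ for all $p$. We call the equation
\emph{physical, with masses} $m_1,\dots,m_n$ ($n\ge1$, $m_i>0$, repetitions
allowed) if
\begin{itemize}
\item[(i)] $\Delta(s)$ is a nonzero constant times $\prod_i(s-m_i^2)$;
\item[(ii)] at each mass $w=m$ the pole of $H(w)^{-1}$ is simple, and its
residue $Z_m$ is positive semidefinite.
\end{itemize}
The first condition excludes massless, tachyonic and complex solutions. The
second excludes ghosts.

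Condition (ii) has a convenient reformulation. By Rellich's theorem, a
Hermitian matrix which is analytic in a real variable has analytic eigenvalues
$\lambda_k(w)$ and analytic orthonormal eigenvectors~\cite{Kato}. Thus (ii) says
that $\lambda_k'>0$ at every positive zero of every $\lambda_k$. In that case
the rank of $Z_m$ and the dimension of $\ker H(m)$ both equal the multiplicity
of $m$. Now assume (i). The matrix $H(0)$ is invertible and anticommutes with
$\Gamma$, so it has $N$ positive eigenvalues. The orders of the positive zeros
of the $\lambda_k$ add up to $n$, and each zero raises the number of positive
eigenvalues by at most one. Hence\footnote{This way of counting is familiar
from the sign characteristic of Hermitian matrix polynomials~\cite{GLR}.}
\begin{equation}\label{crit}
\text{(ii) holds}\iff H(w)\text{ has }N+n\text{ positive eigenvalues for large }w .
\end{equation}
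In particular, a physical equation has $n\le N$.

A physical equation defines an ordinary free quantum field. To see this,
multiply $K^{-1}$ by $\prod(s-m^2)$, taken over the distinct masses. The product
is rational and can have poles only on the irreducible quadrics $s=m^2$. By
(\ref{boost}) and (ii) it is locally bounded near their real forward sheets,
which are Zariski dense in them. So it is a polynomial. The retarded and
advanced Green functions are therefore derivatives of Klein--Gordon ones, and
they vanish outside the light cone. Their difference gives the (anti)commutator,
whose positive-frequency part is
\begin{equation}
2\pi\,\theta(p_0)\sum_m 2m\,\delta(s-m^2)\,L^{-1}Z_mL^{-1}\ \ge0 .
\end{equation}
The one-particle space has positive metric, and it is the sum of $n$ Wigner
representations of spin $j$ with the masses $m_1,\dots,m_n$.

\medskip

Let us begin with one field. For $N=1$ the polynomial $B$ is real and
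\begin{equation}\label{one}
\Delta=s^rB^2-|A|^2,\qquad
K^{-1}=\frac1\Delta\begin{pmatrix}B\widetilde\Pi&-\bar A\\-A&B\Pi\end{pmatrix}.
\end{equation}
We ask whether (\ref{eq}) can be equivalent to the two equations of Weinberg's
neutral field,
\begin{equation}\label{W}
\Pi\,\phi=m^{2j}\chi,\qquad(\Box+m^2)\,\phi=0 .
\end{equation}
For even $r$ the function $z^r$ lies above its tangent at $z=1$, so
$z^r-rz+r-1\ge0$ on the real line. The real roots of this polynomial have even
multiplicity, and the others come in conjugate pairs. It is therefore of the
form $|A|^2$, where $A$ has degree $j$ and \emph{complex} coefficients. Take
\begin{equation}\label{boson}
z=\frac{(r-1)\,s}{r\,m^2},\qquad |A|^2=z^r-rz+r-1,\qquad
B=\Bigl(\frac{r-1}{r\,m^2}\Bigr)^{j}.
\end{equation}
Then $\Delta=(r-1)(s/m^2-1)$. For large $w$ both the determinant and the trace
of $H$ are positive, so the equation is physical by (\ref{crit}). By
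(\ref{one}) each solution obeys the Klein--Gordon equation, and on such fields
$A$ may be replaced by $A(m^2)$. Since $|A(m^2)|=Bm^r$, the free constant phase
of $A$ can be chosen to make $A(m^2)=-Bm^r$. Then (\ref{eq}) is equivalent to
(\ref{W}), and the propagator (\ref{one}) is Weinberg's up to normalization and
a contact term.

For $j=1$ we get $A=z-1$, which is the Tucker--Hammer equation. For $j=2$ we
get, up to the phase,
\begin{equation}
A=(z-1)(z+1+i\sqrt2),\qquad B=\frac9{16m^4},\qquad z=-\frac{3\,\Box}{4m^2}.
\end{equation}

For $r=1$ the choice $B=1$, $A=-m$ is the Majorana equation. For odd $r\ge3$
and $s<0$ we have $|\Delta|=|s|^rB^2+|A|^2$. If $\Delta$ had degree one, this
would force $B=0$, and then $\Delta=-|A|^2$ would have even degree. So
$\deg\Delta\ne1$, and there is no physical equation. Nor can (\ref{W}) be
obtained by giving up positivity. The system (\ref{W}) has $2(2j+1)$
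independent solutions which do not depend on $\mathbf x$, whereas (\ref{eq}) has
$2(2j+1)\deg\Delta$ of them, or infinitely many if $\Delta\equiv0$. We have
proved:

\begin{result}{A}
The system (\ref{W}) is equivalent to the Euler--Lagrange equation of a real,
local, quadratic, Poincar\'e-invariant Lagrangian in $\phi$ alone if and only if
$j$ is an integer or $j=1/2$. In these cases there is a physical equation of
order $2j$. In the other cases there is no physical equation with $N=1$.
\end{result}

The expectation of ref.~\cite{CKRV} is thus false for every boson and true for
every fermion with $j\ge3/2$.

\medskip

Next we show that for $N\ge2$ the bound $n\le N$ is the only restriction. The
idea is to start from spin $1/2$ or spin $1$ and to raise the spin by one unit
at a time, without changing the determinant or the signature of $H$. Consider
the wider class of polynomial matrices
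\begin{equation}\label{class}
H=\begin{pmatrix}C&\bar A\\A&\bar C\end{pmatrix},\qquad
A=A^T,\quad C=C^\dagger,\quad C(0)=0,
\end{equation}
where $A$ is even in $w$ and $C(-w)=(-1)^rC(w)$. Such a matrix has the form
(\ref{RB}) exactly when $w^r$ divides $C$.

Given the masses, choose any signs $\eta_a=\pm1$ and start with diagonal $A$
and $C$. For $a\le n$ their entries are
\begin{equation}\label{seed}
\begin{aligned}
C_a&=w/m_a,& A_a&=-\eta_a&&(r\text{ odd}),\\
C_a&=w^2/2m_a^2,\quad& A_a&=-\eta_a\,(1-w^2/2m_a^2)\quad&&(r\text{ even}).
\end{aligned}
\end{equation}
For $a>n$ we put $C_a=0$ and $A_a=1$. In both lines of (\ref{seed})
$C_a^2-A_a^2=w^2/m_a^2-1$. So this $H$ satisfies (i), and it has $N+n$ positive
eigenvalues for large $w$.

Let $k>0$ have the parity of $r$, and let $X$ be a constant matrix with
$\bar XX=0$. Then
\begin{equation}\label{U}
U=\begin{pmatrix}1&w^k\bar X\\ w^kX&1\end{pmatrix}
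\end{equation}
has determinant one, and $H\to U^\dagger HU$ preserves the determinant and the
signature. It acts by
\begin{equation}\label{act}
\begin{aligned}
C&\to C+w^k(\bar AX+X^\dagger A)+w^{2k}X^\dagger\bar CX,\\
A&\to A+w^k(X^TC+\bar CX)+w^{2k}X^T\bar AX .
\end{aligned}
\end{equation}
The class (\ref{class}) is preserved, and so is the real diagonal matrix
$A_0=A(0)$. If $C=C_kw^k+O(w^{k+2})$, the new $C$ has the same form, with $C_k$
replaced by $C_k+A_0X+X^\dagger A_0$. These shifts add up under successive
transformations. We can therefore cancel $C_k$ provided that
\begin{equation}\label{Y}
Y=-\tfrac12A_0^{-1}C_k
\end{equation}
is a finite sum of matrices with $\bar XX=0$.

For $N\ge2$ every matrix is such a sum. The condition $\bar XX=0$ survives
multiplication of $X$ by a complex number. It holds for the real matrices of
square zero
\begin{equation}\label{nil}
E_{ab},\qquad E_{aa}-E_{bb}+E_{ab}-E_{ba}\qquad(a\ne b),
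\end{equation}
where $E_{ab}$ are the matrix units, and these span the traceless matrices. It
also holds for $X=\xi\xi^\dagger$ with $\xi=(1,i,0,\dots,0)^T$, because
$\xi^T\xi=0$, and this matrix has trace $2$. We cancel in turn all the $C_k$
with $k<r$. The outcome has the form (\ref{RB}) and is physical by
(\ref{crit}). Together with (A) this gives:

\begin{result}{B}
Let $j\ge1/2$, $N\ge1$ and the positive masses $m_1,\dots,m_n$ be given. A
physical equation with these data exists if and only if $n\le N$, with one
exception: there is none when $N=1$ and $j=3/2,\,5/2,\dots$
\end{result}

So Eq.~(\ref{dvo}) has a counterpart for every spin and every pair of masses. A
third mass cannot be added to one $(j,0)\oplus(0,j)$ field without a ghost,
whatever derivative, antilinear or parity-violating terms one admits.

\medskip

The transformations (\ref{U}) raise the order quickly, so let us find how low it
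can be. We consider $n=N$, when there are no more fields than particles. By
(\ref{crit}), $H$ is then positive definite for large $w$, and so is $B$. Hence
the order is at least $r$. For even $r$ and for $r=1$ this is attained by a
direct sum of the equations in (A). For odd $r\ge3$ an order below $r+2$ would
make $B$ constant, and a constant change of the fields would give $B=1$. For
$s<0$ we would then have
\begin{equation}
|\Delta(s)|=|\det(s^r-A\bar A)|=\det\bigl(|s|^r+AA^\dagger\bigr)\ge|s|^{rN},
\end{equation}
which contradicts $\deg\Delta=N$. So the order is at least $r+2$.

We now attain this bound for $N=2$. Write $r=2d-1$ with $d\ge2$, use
dimensionless $w$ and $s=w^2$, and try
\begin{equation}\label{ansatz}
B=\begin{pmatrix}1&0\\0&s\end{pmatrix},\qquad
A=\begin{pmatrix}\alpha&\gamma\\ \gamma&\delta\end{pmatrix},\qquad
\deg\alpha\le d-1,\quad\deg\gamma,\ \deg\delta\le d .
\end{equation}
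The order is $r+2$. Introduce
\begin{equation}\label{quv}
q=s^r-|\alpha|^2,\qquad u=sq-|\gamma|^2,\qquad v=q\delta+\bar\alpha\gamma^2 ,
\end{equation}
and note that $q$ is monic of degree $r$. The block of $H$ belonging to
$(\phi_1,\chi_1)$ and its Schur complement are
\begin{equation}\label{schur}
\begin{pmatrix}w^r&\bar\alpha\\ \alpha&w^r\end{pmatrix},\qquad
\frac1q\begin{pmatrix}w^ru&\bar v\\ v&w^ru\end{pmatrix}.
\end{equation}
Thus $q\Delta=s^ru^2-|v|^2$. Equivalently, the polynomial $\ell=u^2-\Delta$
obeys
\begin{equation}\label{ell}
q\,\ell=|v|^2-|\alpha|^2u^2 .
\end{equation}
We shall arrange that $\deg u\le1$ and $\deg v\le d$, so that $\deg\ell\le1$.

Set $u=\mu s-1$, with $\mu$ real. At $\alpha=0$, $\mu=0$ the polynomial $sq-u$ is
$s^{2d}+1$, whose roots are simple and not real. For small $\alpha$ and $\mu$,
let $\gamma$ be the monic polynomial whose roots are the $d$ roots of $sq-u$ in
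the upper half-plane. Let $-\delta$ and $v$ be the quotient and the remainder of
$\bar\alpha\gamma^2$ on division by $q$. Then (\ref{ansatz}) and (\ref{quv})
hold, $\deg v\le2d-2$, and all the coefficients depend smoothly on $\alpha$ and
$\mu$. It remains to control the coefficients $v_d,\dots,v_{2d-2}$ of $v$.

The derivative of $v$ with respect to $\alpha$ at $\alpha=0$, $\mu=0$ is the
complex-linear map
\[
\bar\alpha\ \mapsto\ \hat v=\bar\alpha\gamma_0^2\bmod s^r ,
\qquad\text{where}\quad|\gamma_0|^2=1+s^{2d}.
\]
Suppose that $\hat v_d=\dots=\hat v_{2d-2}=0$. Multiplying the congruence by
$\bar\gamma_0$, we see that $s^r$ divides
$\bar\alpha\gamma_0-\hat v\bar\gamma_0$. This polynomial has degree at most $r$,
so it equals $cs^r$, with $c$ linear in $\bar\alpha$. If $c=0$, then
$\bar\gamma_0$ divides $\bar\alpha$, because $\gamma_0$ and $\bar\gamma_0$ have no
common root. Since $\deg\alpha<d$, this means $\alpha=0$. The linear map
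$\bar\alpha\mapsto(\hat v_d,\dots,\hat v_{2d-2})$ from $\mathbb C^d$ to
$\mathbb C^{d-1}$ thus has a kernel of dimension at most one, and it is onto.

We restrict $\alpha$ to a complement of the kernel and apply the implicit
function theorem. For small real $\mu,\nu$ it gives a smooth $\alpha(\mu,\nu)$
such that
\[
v=\nu s^d+\text{terms of lower degree}.
\]
By uniqueness $\alpha(\mu,0)=0$, so $\alpha$ and $v$ are $O(\nu)$. From
(\ref{ell}) we now get $\ell=\ell_1s+\ell_0$, with $\ell_1=\nu^2[1+O(\mu^2)]$
and $\ell_0=O(\nu^2)$. Hence
\begin{equation}
\Delta=\mu^2s^2-(2\mu+\ell_1)\,s+1-\ell_0 .
\end{equation}
Let $\rho=m_1/m_2+m_2/m_1\ge2$. Take $\mu>0$ and $\nu=\sqrt{\tau\mu}$ with
$0\le\tau\le\rho$. The roots $s_1,s_2$ of $\Delta$ satisfy, uniformly in $\tau$,
\begin{equation}
\frac{s_1+s_2}{\sqrt{s_1s_2}}=\frac{2\mu+\ell_1}{\mu\sqrt{1-\ell_0}}
=2+\tau+O(\mu).
\end{equation}
The left side is exactly $2$ at $\tau=0$. For small $\mu$ it exceeds $\rho$ at
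$\tau=\rho$, so it equals $\rho$ for some $\tau$. The roots are then positive and
in the ratio $m_1^2:m_2^2$, and a rescaling of $w$ makes them $m_1^2$ and
$m_2^2$. Finally, $q$, $u$ and $\Delta$ are positive for large $w$. Both
matrices (\ref{schur}) are then positive definite, and the equation is physical
by (\ref{crit}). Taking direct sums, we arrive at:

\begin{result}{C}
For any $N$ given masses, the least order of a physical equation for $N$ fields
is $2j$ if $j$ is an integer or $1/2$. It is $2j+2$ if $j=3/2,\,5/2,\dots$ and
$N$ is even. In particular, this gives the least order of the two-mass equation
in the $(j,0)\oplus(0,j)$ representation for every spin.
\end{result}

For equal masses we may take $\tau=0$, so that $\alpha=\delta=0$. The Lagrangian
is then invariant under opposite phase rotations of $\phi_1$ and $\phi_2$, and it
describes a particle and its antiparticle.

For $j=3/2$ there is a solution in closed form. In (\ref{ansatz}) take
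\begin{equation}
\alpha=\sqrt t,\qquad\gamma=(s-1)(s+1+i\sqrt2),\qquad
\delta=-\sqrt t\,(s+2i\sqrt2),\qquad0\le t<4 .
\end{equation}
Then $u=(4-t)s-3$ and
\begin{equation}
\Delta=(4-t)^2s^2-(24+18t)\,s+9+16t+8t^2 .
\end{equation}
The discriminant is $32t(4+9t+6t^2-t^3)\ge0$, and both roots are positive. This
fifth-order equation is physical by the same argument, and its mass ratio takes
every value in $[1,\infty)$.

\medskip

The complex coefficients in these examples are tied to a violation of parity. A
space reflection which is linear in the fields and contains no derivatives has
the form
\begin{equation}\label{refl}
\Phi(x^0,\mathbf x)\to i^r\,T\,\Phi(x^0,-\mathbf x),\qquad
T=\begin{pmatrix}0&W\\ \bar W&0\end{pmatrix},
\end{equation}
with a constant invertible $W$. The factor $i^r$ keeps the relation
$\chi=\Theta\phi^*$ intact, and both $P$ and $CP$ are of this
form.\footnote{A parity operator can always be defined on the Fock space. The
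question here is whether it is a derivative-free symmetry of the Lagrangian, as
it is for Dirac's field.} The action is invariant exactly when
$T^\dagger H(w)T=H(w)$. For a physical equation $T$ then preserves $\ker H(m)$
and the positive form $H'(m)$ on it. So it is diagonalizable there, with
eigenvalues $\eta_i$ of modulus one. We call these the intrinsic parities.

Consider the function
\begin{equation}
f(w)=\tr\bigl(TH^{-1}H'\bigr).
\end{equation}
The polynomial matrix $M=H(0)^{-1}H(w)$ commutes with $T$, and
$H^{-1}H'=M^{-1}M'$. The nilpotent part of $T$ commutes with $M^{-1}M'$ and does
not contribute to the trace. Hence $f=\sum_\eta\eta\,(\log\det M_\eta)'$, where
$M_\eta$ is the restriction of $M$ to a generalized eigenspace of $T$. At
$w=\pm m$ the polynomial $\det M_\eta$ vanishes to order at least
$\dim\ker M_\eta$. Equality holds for each $\eta$, because it holds for the sum
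over $\eta$. By (\ref{sym}), $\ker H(-m)=\Gamma^r\ker H(m)$, and $\Gamma$
anticommutes with $T$. Therefore, near $w=0$,
\begin{equation}\label{f}
f(w)=\sum_i\eta_i\Bigl[\frac1{w-m_i}+\frac{(-1)^r}{w+m_i}\Bigr]
=-2\!\!\sum_{\substack{k>0\\k\equiv r\ (\mathrm{mod}\ 2)}}\!\!
w^{k-1}\sum_i\frac{\eta_i}{m_i^k}.
\end{equation}
On the other hand, $H^{-1}$ and $H'$ are block off-diagonal up to terms
$O(w^{r-1})$, and $T$ is block off-diagonal. So $f=O(w^{r-1})$, and
\begin{equation}\label{sum}
\sum_{i=1}^n\frac{\eta_i}{m_i^{\,k}}=0,\qquad
k=2j-2,\ 2j-4,\ \dots\quad(k>0).
\end{equation}

Conversely, let $n\le N$, and let masses and signs $\eta_i=\pm1$ obey
(\ref{sum}). For $W=1$ invariance means that $A$ and $C$ are real. The starting
matrix (\ref{seed}) has this property, and its parities are the $\eta_a$. A
transformation (\ref{U}) with real $X$ commutes with $T$, so it preserves the
reality and the parities. Formula (\ref{f}) applies at each step of the
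construction. At the step where $C=C_kw^k+\dots$ we also have
\[
f=\Bigl[\log\frac{\det(A+C)}{\det(A-C)}\Bigr]'
=2k\,w^{k-1}\tr\bigl(A_0^{-1}C_k\bigr)+\dots
\]
By (\ref{f}) and (\ref{sum}), the real matrix (\ref{Y}) is traceless when $k<r$.
It is thus a real combination of the matrices (\ref{nil}), and the whole
construction can be carried out with real $X$. This proves:

\begin{result}{D}
The masses and parities of a physical equation whose action is invariant under
a reflection (\ref{refl}) satisfy the sum rules (\ref{sum}). Conversely, any
positive masses and signs $\eta_i=\pm1$ which satisfy (\ref{sum}) are realized by
such an equation, for every $N\ge n$.
\end{result}

For $j\le1$ there are no sum rules, which is why Eq.~(\ref{dvo}) and the
Tucker--Hammer equation meet no obstacle. For $j\ge3/2$ and $N=2$ the sum rules
allow only $n=2$, $m_1=m_2$ and $\eta_1=-\eta_2$. \emph{A ghost-free mass
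splitting in one $(j,0)\oplus(0,j)$ field with $j\ge3/2$ therefore breaks every
reflection (\ref{refl}).}

With more fields one can avoid parity doubling, and we can count how many are
needed. Let $\eta_i=\pm1$, and suppose that the spectrum does not consist
entirely of degenerate pairs of opposite parity. Then the integer-valued step
function $G(y)=\sum_{i:\,m_iy<1}\eta_i$ on $y>0$ is not identically zero. There
are $h=\lceil j\rceil-1$ sum rules, and they say that
$\int_0^\infty G(y)\,y^{k-1}dy=0$. So $G$ changes sign at least $h$ times.
Otherwise it would be orthogonal to $y^{k_0-1}\prod_l(y^2-y_l^2)$, where $k_0$ is
the least $k$ and $y_l$ are the points of sign change, although the product of
the two functions has a fixed sign. Since $G$ vanishes for large $y$, its total
variation is at least $2h+1$. The variation is at most $n$, so
\begin{equation}
N\ge n\ge2\lceil j\rceil-1 .
\end{equation}
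This bound is attained with distinct masses. Let $\varepsilon>0$ be small. For
half-integer $j$, take for $\eta_i/m_i$ the roots of
$y\prod_{l=1}^h(y^2-l^2)=\varepsilon$. For integer $j$, take for $m_i^{-2}$ the
roots of $y\prod_{l=1}^h(l-y)=\varepsilon$ with $\eta_i=1$, and the numbers
$1,\dots,h$ with $\eta_i=-1$. In both cases (\ref{sum}) holds, because power sums
of order less than the degree of a polynomial do not depend on its constant
term. For $j=3/2$ the shortest such spectrum has three states, with
$1/m_1=1/m_2+1/m_3$ and $\eta_2=\eta_3=-\eta_1$.

The sum rules come from regularity at $s=0$. In this they resemble the
conspiracy relations of Regge theory, of which parity doubling is also a
particular solution~\cite{Afonin}. All our results concern free fields. The
absence of ghosts rests on cancellations among the highest derivatives in
$\Delta$, and we do not claim that these survive the minimal coupling to a
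vector potential. We have also left open the least order for $n<N$, and for
fermions with $j\ge3/2$ and odd $N\ge3$.

In conclusion, the two-mass structure found in ref.~\cite{Dvo} for spin $1/2$
exists in the $(j,0)\oplus(0,j)$ representation for every spin. It follows from a
relation between zero-momentum spinors, comes from a real local Lagrangian, and
has only states of positive norm. Two is the largest possible number of masses,
and above spin one their splitting requires a Lagrangian which violates both $P$
and $CP$.

\end{document}
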